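\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The Chirality of Gravitational Waves from Light Fermions in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the circular polarization that a light Dirac fermion imprints on the tensor spectrum during axion inflation. The complete one-loop result through order $m^2$ is obtained in closed form for every value of the axion velocity $\kappa$. It consists of an anomaly term and a finite mass term, which changes sign and then grows as $(\pi^2-9)\kappa^3m^2/(96\pi m_p^2)$. The relative correction to the unpolarized spectrum grows as $(17-24\ln2)\kappa^4m^2/(720m_p^2)$. Both exceed the existing estimates by one power of $\kappa$. Hence a small fermion energy density does not by itself keep the sourced signal small compared with the vacuum one.
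\end{abstract}

\maketitle

\section{Introduction}

A difference between the two helicities of primordial gravitational waves (GW) would show that parity was broken during inflation. It would appear in the TB and EB spectra of the microwave background \cite{Lue}. Known sources of such a difference include a gravitational Chern-Simons coupling \cite{Lue,AM} and helical gauge fields \cite{Sorbo}. Related effects occur in chiral plasmas \cite{plasma}.

Anber and Sabancilar \cite{AS} proposed that fermions of definite helicity are another source. They applied the idea to a fermion of mass $m\ll H$ coupled to a rolling axion \cite{AdS}. With a heuristic cutoff they found a handedness of about $35H^2/m_p^2$, independent of the mass and of the coupling.

The most complete calculation we know of is due to Adshead, Pearce, Peloso, Roberts and Sorbo \cite{APPRS2}, who used a fermion basis that remains well behaved as $m\to0$ \cite{APPRS1}. They evaluated the one-vertex loops exactly and approximated the two-vertex loop, in which they set the external momentum to zero. At large coupling $\xi$ they found parity-even and parity-odd terms scaling as $m^2\xi^3$ and $m^2\xi^2$. They concluded that the sourced spectrum cannot exceed the vacuum one. Fermion loops with this coupling have recently been computed exactly for the collider signals in scalar correlators \cite{Han,McCune}, but we know of no such result for the tensor spectrum.

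In this work we evaluate the whole fermion loop through order $m^2$, with no approximation in the coupling or in the external momentum. Let the phase of the fermion mass rotate at the rate $\kappa H$, so that $|\kappa|=4|\xi|$ in the notation of Ref.~\cite{APPRS2}. Our main result is
\be\label{main}
\Delta\chi\equiv\frac{{\cal P}^+-{\cal P}^-}{{\cal P}^++{\cal P}^-}
=\frac{H^2}{96\pi m_p^2}\left[\kappa+\frac{m^2}{H^2}\,{\cal F}(\kappa)+O\!\left(\frac{m^4}{H^4}\right)\right],
\ee
\be\label{F}
{\cal F}(\kappa)=(\pi^2-9)\,\kappa(\kappa^2-1)+12\kappa\left[{\rm Re}\,\psi(1+i\kappa)+\gamma_E-1\right]+2\pi(2-\kappa^2)\coth\pi\kappa-\frac4\kappa ,
\ee
where $\psi$ is the digamma function. The first term in Eq.~(\ref{main}) is the familiar Chern-Simons effect, with its coefficient fixed by the anomaly. The function ${\cal F}$ is new, as is the large-$\kappa$ limit of the unpolarized spectrum, Eq.~(\ref{even}).

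Section \ref{sec:theory} reduces the loop to a kernel depending on two times. In Sec.~\ref{sec:axion} we integrate this kernel in the axion background and check the outcome semiclassically. Section \ref{sec:disc} discusses the consequences and limits of the calculation.

\section{Theory and Formulation}\label{sec:theory}

The fermion Lagrangian is
\be\label{L}
{\cal L}=\bar\Psi(i\gamma^\mu\nabla_\mu-m)\Psi+\tfrac12\,\partial_\mu\theta\,J_5^\mu ,\qquad \theta=2C\phi/f ,
\ee
where $J_5^0$ counts right-handed minus left-handed fermions. We treat $H$ and $\kappa=\dot\theta/H$ as constants, so that $a=-1/(H\tau)$, and we use the Bunch-Davies state.

The background is the actual one, including the mean stress of the fermions, so tadpoles vanish. This removes the diagrams in which the lapse or shift joins two gravitons to a closed fermion line, since the exchanged mode has zero momentum.

A chiral rotation moves $\theta$ into the phase of the mass \cite{APPRS1} and generates the anomaly term. We define the theory by these two terms, with no additional local couplings of $\theta$ to curvature.

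\subsection{Chiral Gravitational Waves}

We write the spatial metric as $a^2(e^h)_{ij}$ and consider one real wave in a comoving volume ${\cal V}$,
\be
h_{ij}=h(\tau)\left[\gamma\,\epsilon_i\epsilon_j\,e^{ikx_3}+{\rm c.c.}\right],\qquad \bm\epsilon=(1,i\lambda,0)/\sqrt2,\qquad\lambda=\pm1 .
\ee
Here $h=1$ at the observation time $\tau=-\varepsilon\to0$. At tree level the probability of $\gamma$ is proportional to $\exp(-{\cal V}|\gamma|^2/P_0)$, with $P_0=2H^2/(m_p^2k^3)$. This gives ${\cal P}^\pm=H^2/(\pi^2m_p^2)$.

At one loop the probability is multiplied by the fermion determinant $Z$ on the closed time contour, evaluated on the classical wave. Therefore
\be\label{dP}
\frac{\delta{\cal P}^\lambda}{{\cal P}}=\frac{2H^2}{m_p^2k^3}\,\frac{\ln Z^{(2)}}{{\cal V}|\gamma|^2},
\ee
where $\ln Z^{(2)}$ is the part of $\ln Z$ quadratic in $\gamma$. It contains both the emission of GW and the change in their propagation.

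As in Ref.~\cite{Green}, we open the contour into the line $\tau=-\varepsilon-it$ with $t$ real. The two branches become $t<0$ and $t>0$. From now on we set $k=1$. For $\varepsilon\to0$ the mode functions $(1\mp i\tau)e^{\pm i\tau}$ join into
\be
h(t)=(1+|t|)\,e^{-|t|}.
\ee

\subsection{Fermions in the Perturbed FRW Background}

After rescaling the fermion by $a^{3/2}$, its Hamiltonian in the chiral basis is
\be
\begin{pmatrix}D&M\\ \bar M&-D\end{pmatrix},\qquad
M=\frac mH(\varepsilon+it)^{-1+\nu},\qquad \bar M=\frac mH(\varepsilon+it)^{-1-\nu},\qquad \nu\equiv i\kappa .
\ee
Here $M=mae^{-i\theta}$ up to a constant phase, and $D$ is the Dirac operator of the three-metric $e^h$:
\be\label{D}
D=\bm\sigma\cdot\bm p-\tfrac12h_{ij}\sigma_ip_j+\tfrac1{16}\sigma_i\{(h^2)_{ij},p_j\}+\tfrac1{16}\epsilon_{abc}h_{ad}\partial_bh_{cd}+O(h^3).
\ee
The temporal spin connection involves the commutator of the matrix $h_{ij}$ with its time derivative, which vanishes for our wave.

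We expand $Z$ in the mass. At $m=0$ it is parity even and independent of $\theta$. Let $G=(\partial_t+D)^{-1}$, so that $(\partial_t-D)^{-1}=-G^\dagger$. The term of order $m^2$ is
\be\label{Z}
\ln Z\big|_{m^2}=\int dt\,dt'\,M(t')\bar M(t)\,{\rm tr}\left[G(t,t')G(t,t')^\dagger\right],
\ee
where the trace is over space and spin. We write the quadratic part of the trace as $N{\cal V}|\gamma|^2c_\lambda(t,t')$, with $N=1/(1024\pi^2)$. Then
\be\label{I}
\frac{\delta{\cal P}^\lambda}{{\cal P}}\bigg|_{m^2}=\frac{m^2\,{\cal I}_\lambda}{512\pi^2m_p^2},\qquad
{\cal I}_\lambda=\int dt\,dt'\,(\varepsilon+it')^{-1+\nu}(\varepsilon+it)^{-1-\nu}\,c_\lambda(t,t').
\ee
Parity reverses the signs of $D$ and $\lambda$, and $h(t)$ is even. Hence
\be\label{sym}
c_\lambda(t,t')=c_\lambda(-t',-t)=c_{-\lambda}(t',t).
\ee

Let $s=\pm p$ and $s'=\pm p'$ be the eigenvalues of $\bm\sigma\cdot\bm p$ at momenta $\bm p$ and $\bm p'=\bm p+\bm k$. The squared matrix element of the linear term in Eq.~(\ref{D}) is
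\be
\frac{|\gamma|^2}{16}\,p_\perp^2\left(1+\lambda\frac{p_3'}{s'}\right)\left(1-\lambda\frac{p_3}{s}\right).
\ee
We use $p_3=p_3'-1=(s'^2-s^2-1)/2$, $4p_\perp^2=[1-(s-s')^2][(s+s')^2-1]$ and $d^3p=2\pi pp'\,dp\,dp'$. The matrix element squared times $d^3p/(2\pi)^3$ becomes
\be
N|\gamma|^2\,[1-(s-s')^2]^2\,\big|(s+s')^2-1\big|\,(s+s'+\lambda)^2\,dp\,dp' .
\ee
Define $x=p+p'\geq1$, $y=p'-p\in[-1,1]$ and $q=2p=x-y$. The Jacobian $1/2$ is compensated by the equal contribution of $\bm p'=\bm p-\bm k$. For $s>0$, the weights for $s'>0$ and $s'<0$ are respectively
\be\label{W}
W_1=(1-y^2)^2Q(x),\qquad W_2=-(x^2-1)^2Q(-y),
\ee
where
\be\label{Q}
Q(x)=(x^2-1)(x+\lambda)^2=x^4-1+2\lambda(x^3-x).
\ee
The quadratic terms in Eq.~(\ref{D}) have the angle-averaged diagonal element $|\gamma|^2h^2(s/12+\lambda/8)$.

The free propagator is $\Theta(s)e^{-sT}$ for $T\equiv t-t'>0$, and $-\Theta(-s)e^{-sT}$ for $T<0$. Expand $G=G_0+G_1+G_2$ in powers of $\gamma$ and collect ${\rm tr}\,G_1G_1^\dagger+2\,{\rm Re\,tr}\,G_2G_0^\dagger$. For $T>0$ this gives
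\be\label{c}
\begin{aligned}
c_\lambda={}&\int dx\,dy\,\Big\{W_1\left[K_0^2+2e^{-qT}K_1\right]+W_2\,e^{-qT}\left[U_x(t)^2+U_x(-t')^2-2K_2\right]\Big\}\\
&-2\int_0^\infty dq\,\left(\tfrac83q^3+8\lambda q^2\right)e^{-qT}\int_{t'}^tdt_1\,h_1^2 .
\end{aligned}
\ee
Here $h_i=h(t_i)$ and
\be
\begin{aligned}
K_0&=\int_{t'}^tdt_1\,h_1\,e^{-p'(t-t_1)-p(t_1-t')},&
U_z(t)&=\int_t^\infty dt_1\,h_1\,e^{-z(t_1-t)},\\
K_1&=\int_{t'<t_2<t_1<t}dt_1dt_2\,h_1h_2\,e^{-y(t_1-t_2)},\quad&
K_2&=\int_{t_1<t,\ t_2>t',\ t_1<t_2}dt_1dt_2\,h_1h_2\,e^{-x(t_2-t_1)}.
\end{aligned}
\ee
The momentum integrals in Eq.~(\ref{c}) converge without a regulator.

\subsection{Short Times, Renormalization and the Anomaly}\label{sec:short}

For small $t$ and $t'$ we write $h=1+\delta h$, where $\delta h$ is of second order in the times. This also holds at finite $\varepsilon$, if $\varepsilon$ is counted as a time. For $h=1$, Eq.~(\ref{c}) reduces to
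\be
c_\lambda=2T\int dq\,e^{-qT}\left\{{\rm P}\!\!\int dy\left(\frac{W_1}y-\frac{W_2}x\right)-\tfrac83q^3-8\lambda q^2\right\},\qquad x=q+y .
\ee
At large $q$ the expression in braces is $\frac83(q-\lambda)+O(1/q)$. Through first order in gradients, the term linear in $\delta h$ is
\be
4\int_{t'}^tdt_1\,\delta h_1\int dq\,e^{-qT}\left[\tfrac{16}{15}T(q^4+2\lambda q^3)-\tfrac85(q^3-\lambda q^2)-\tfrac83q^3-8\lambda q^2\right]=0 .
\ee
Both cancellations express invariance under spatial diffeomorphisms. We are left with
\be\label{short}
c_\lambda=\frac{16}{3|T|}-\frac{16}3\lambda\,{\rm sgn}\,T+\dots,
\ee
where the omitted terms scale as the first power of the times, up to logarithms.

The same cancellations hold around any time, so the singularity at $T=0$ is only $1/|T|$. The resulting logarithmic divergence multiplies $M\bar M=m^2a^2$ and is the usual $m^2R$ renormalization of $m_p$. It depends on neither $\kappa$ nor $\lambda$. The quantities computed below are therefore independent of its subtraction.

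To take $\varepsilon\to0$, we raise both exponents in Eq.~(\ref{I}) by a small number $\delta$. The two limits commute, for the following reason. Multiply the terms displayed in Eq.~(\ref{short}) by a smooth cutoff in $t+t'$. Their Fourier transform then falls rapidly with the total frequency. Since $M$ and $\bar M$ are superpositions of $e^{-i\omega t}$ with $\omega>0$ only, their contribution is continuous at $\varepsilon=\delta=0$. The remainder vanishes when both times are scaled to zero, so its integral over the overall scale converges there.

We may thus set $\varepsilon=0$ and continue analytically to $\delta=0$. The argument also shows that there is no secular growth and that the result is regular at $\kappa=0$.

It remains to include the anomaly, $|\nabla_\mu J_5^\mu|=|\epsilon^{\mu\nu\rho\sigma}R_{\mu\nu\alpha\beta}R_{\rho\sigma}{}^{\alpha\beta}|/(384\pi^2)$ \cite{AGW}. It adds $\frac12\int d\theta\,Q_5$ to the action, where the Chern-Simons charge of our wave is
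\be
Q_5=\frac{\lambda{\cal V}|\gamma|^2}{96\pi^2}\left[h^2+(\partial_th)^2\right].
\ee
Its sign and normalization also follow from Eq.~(\ref{short}). For a static wave, $Q_5$ is minus the spectral asymmetry of $D$, that is, minus the jump of ${\rm tr}\,GG^\dagger$ at $T=0$.

On the contour $d\theta=-\kappa\,dt/(t-i0)$, and $Q_5$ is even in $t$. Hence $\ln Z^{(2)}$ gains $\pi\kappa Q_5(0)/2$, and Eq.~(\ref{dP}) gives
\be\label{anom}
\frac{\delta{\cal P}^\lambda}{{\cal P}}\bigg|_{\rm anomaly}=\frac{\lambda\kappa H^2}{96\pi m_p^2}.
\ee
This is the entire chirality produced by a massless fermion.

\section{Chiral Gravitational Waves in Axion Inflation}\label{sec:axion}

\subsection{Reduction of the Time Integrals}

When $t$ and $t'$ have the same sign, the weight in Eq.~(\ref{I}) is $-e^{\pm i\pi\delta}|tt'|^{\delta-1}(t'/t)^\nu$, with the upper sign for positive times. These regions contribute little.

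By Eq.~(\ref{sym}), their part odd in $\lambda$ is proportional to $\sin\pi\delta$. Only the $1/\delta$ pole from the constant in Eq.~(\ref{short}) survives, and it gives a constant times $\lambda/\kappa$.

Their even part is $-4\int_0^\infty du\,g(u)\cos\kappa u$, where $g(u)$ is the finite part of $\int dt\,t^{-1}c_{\rm even}(t,te^{-u})$. This function behaves as $1/u$ at the origin and approaches a constant exponentially at infinity. After renormalization the even part is therefore $O(\ln|\kappa|)$ at large $\kappa$.

For opposite signs put $t=\alpha>0$ and $t'=-\beta<0$. The weight is $e^{\pi\kappa}(\alpha\beta)^{\delta-1}(\beta/\alpha)^\nu$. The reversed ordering has $e^{-\pi\kappa}$ and $\lambda\to-\lambda$. Since $c_\lambda(\alpha,-\beta)$ is symmetric in $\alpha$ and $\beta$, we define
\be\label{B}
\int_0^\infty d\alpha\,d\beta\,\alpha^{A-1}\beta^{B-1}c_\lambda(\alpha,-\beta)=2^{-2\delta}\Gamma(A)\Gamma(B)\,({\cal B}_e+2\lambda{\cal B}_o),\qquad A=\delta+\nu,\quad B=\delta-\nu .
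\ee
Using $\Gamma(\nu)\Gamma(-\nu)=\pi/(\kappa\sinh\pi\kappa)$, the two orderings add up to
\be\label{opp}
{\cal I}^{\rm opp}_\lambda=\frac{2\pi}\kappa\left({\cal B}_e\coth\pi\kappa+2\lambda{\cal B}_o\right).
\ee
Regularity at $\kappa=0$ fixes the $1/\kappa$ term from the equal-sign regions. The complete odd part is then
\be\label{odd}
{\cal I}^{\rm odd}_\lambda=\frac{4\pi\lambda}\kappa\left[{\cal B}_o(\kappa)-{\cal B}_o(0)\right].
\ee
We may thus drop $\kappa$-independent terms from ${\cal B}_{e,o}$. In particular, we may drop any term of $c_\lambda$ that depends on $T=\alpha+\beta$ alone.

For $\alpha>0$ we have
\be
\begin{gathered}
U_z(\alpha)=e^{-\alpha}\left[\frac{1+\alpha}{1+z}+\frac1{(1+z)^2}\right],\qquad E_z(\alpha)\equiv\int_\alpha^\infty dt\,hU_z ,\\
\Sigma(\alpha)\equiv U_y+U_{-y}=\Sigma_0e^{-\alpha}\left[1+\tfrac12\alpha(1-y^2)\right],\qquad\Sigma_0=\frac4{(1-y^2)^2}.
\end{gathered}
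\ee
Extending the integrals $K_i$ to the whole line and subtracting the tails gives
\be
\begin{aligned}
K_0&=\Sigma_0e^{-p'\alpha-p\beta}-e^{-pT}U_{-y}(\alpha)-e^{-p'T}U_y(\beta),\\
K_1&={\rm const}+\left[E_{-y}(\alpha)-\Sigma_0e^{-y\alpha}U_y(\alpha)+(\alpha\to\beta)\right]+e^{-yT}U_y(\alpha)U_y(\beta),\\
K_2&={\rm const}-E_x(\alpha)-E_x(\beta),
\end{aligned}
\ee
where the constants do not depend on the times. The separate terms are singular at $y=\pm1$ although their sum is not, so we temporarily impose $|y|<1-\eta$.

Insert these expressions in Eq.~(\ref{c}) and use the evenness of $W_1$ in $y$. Up to functions of $T$, we find $c_\lambda=c_0+[c_1+c_2+c_3+(\alpha\leftrightarrow\beta)]$, with
\be
\begin{aligned}
c_0&=8\alpha\beta\int_1^\infty dx\,Q(x)\,e^{-(x+1)T},\\
c_1&=\int_{y>0}dx\,dy\,W_1\Sigma_0^2\,e^{-(x+y)\alpha-q\beta},\\
c_2&=-2\int dx\,dy\,W_1\Sigma_0\Sigma(\alpha)\,e^{-x\alpha-q\beta},\\
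c_3&=\int dq\,e^{-qT}\left[\int dy\,(W_1\Phi_{-y}+W_2\Phi_x)+\left(\tfrac83q^3+8\lambda q^2\right)\ell\,e^{-2\alpha}\right].
\end{aligned}
\ee
The term $c_0$ is what remains of $W_1\Sigma(\alpha)\Sigma(\beta)e^{-xT}$. We have defined $\ell=\alpha^2+3\alpha+\frac52$ and
\be
\Phi_z=U_z(\alpha)^2+2E_z(\alpha)=\frac{e^{-2\alpha}}{\zeta^2}\left[\ell(1+\zeta)+\frac{2(1+\alpha)}\zeta+\frac1{\zeta^2}\right],\qquad\zeta=1+z .
\ee

The full exponential in $c_1$, $c_2$ and $c_3$ can be written as $e^{-w[(X+1)\alpha+(X-1)\beta]}$ with $X>1$. The scale $w$ equals $y$, $(1+y)/2$ and $1$, respectively. Rescaling both times by $w$ in Eq.~(\ref{B}) replaces each $c_i$ by $\int_1^\infty dX\,F_i\,e^{-v\alpha-q\beta}$, where from here on $v=X+1$ and $q=X-1$. The densities are
\be\label{Fi}
\begin{aligned}
F_1&=16\int_{1/X}^{1-\eta}dw\,\frac{w^{1-2\delta}\,Q(wX)}{(1-w^2)^2},\\
F_2&=-4\int_{2/v}^{1-\eta/2}dw\,w^{-1-2\delta}\,Q(wv-1)\left[\frac1{(1-w)^2}+\frac{2\alpha}{1-w}\right],\\
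F_3&=\left(\int_\eta^2-\int_q^v\right)d\zeta\,(2-\zeta)^2Q(X-\zeta)\left[\ell(1+\zeta)+\frac{2(1+\alpha)}\zeta+\frac1{\zeta^2}\right]+\left(\tfrac83q^3+8\lambda q^2\right)\ell .
\end{aligned}
\ee

At $\delta=0$ these are integrals of rational functions. With $Q=Q(X)$, their $1/\eta$ terms have coefficients $4Q$, $-8Q$ and $4Q$. The logarithm $\ln[2q/(\eta v)]$ has coefficients
\be
-4XQ',\qquad 4vQ'-4Q-8\alpha Q,\qquad 4Q-4Q'+8\alpha Q .
\ee
Both sets sum to zero. We split the rest as $F_i^e+2\lambda F_i^o$, following Eq.~(\ref{Q}):
\be\label{Fo}
\begin{aligned}
F_1^o&=14X^3-24X^2+2X,\\
F_2^o&=4v^2+4\alpha\,vq(3v-4),\\
F_3^o&=-2X^3-6X-4\alpha\,q(3v-2)+4\alpha^2vq^2,
\end{aligned}
\ee
\be\label{Fe}
\begin{aligned}
F_1^e&=32X^4\ln(2X/v)+2X^4-16X^2-2,\\
F_2^e&=-6v^4+24v^3-16v^2+\tfrac43\alpha\,vq\,(11v^2-26v+20),\\
F_3^e&=-2X^4-\tfrac83X^3-8X-\tfrac{10}3-\tfrac{16}3\alpha\,(4X^3-3X^2-1)+\tfrac43\alpha^2(3X^4-4X^3+1).
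\end{aligned}
\ee

The time integrals in Eq.~(\ref{B}) now replace $\alpha^n$ by $(A)_n/v^n$, where $(A)_n=A(A+1)\cdots(A+n-1)$. A density $F$ then contributes to ${\cal B}$ the amount
\be
\langle F\rangle=2^{2\delta}\int_2^\infty dv\,v^{-A}q^{-B}F ,
\ee
with the upper end defined by continuation in $\delta$. For integers $j,n\geq0$, the Beta integral gives
\be\label{beta}
\langle v^{j-1-n}q^n\rangle=\frac{2^j\,\Gamma(n+1-B)\Gamma(2\delta-j)}{\Gamma(A+n+1-j)}
=(-2)^j\binom{A+n}j\left[\frac1{2\delta}+S_j-S_{\nu+n}\right]+O(\delta),
\ee
where $S_z=\psi(1+z)+\gamma_E$ is the harmonic number.

Because of the pole, we also need the $O(\delta)$ part of $w^{-2\delta}$ in $F_1$ and $F_2$. Write each $w$ integral as one starting at zero, minus one from zero to the lower limit. The second piece is $O(v^{-2})$ for $F_1$. For $F_2$, its product with $v^{-A}q^{-B}$ depends on $A$ and $B$ only through $A+B$, up to terms of order $v^{-2}$. The second pieces therefore have no $\kappa$-dependent pole.

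The correction is thus $-2\delta\langle\tilde F\rangle$, where $\tilde F$ is $F_1+F_2$ with lower limits zero and with $w^{-2\delta}$ replaced by $\ln w$. It is a polynomial in $v$ and $\alpha$.

\subsection{The Parity-Odd Spectrum}

There are three contributions to ${\cal B}_o$. First, the densities in Eq.~(\ref{Fo}) add up to
\be
F^o=4q^2\left[3v-2+(3v-1)\alpha+v\alpha^2\right]\ \longrightarrow\ 4q^2\left[3v+3A-2+A^2/v\right].
\ee
Equation (\ref{beta}) with $n=2$ and $j=4,3,2$ gives
\be\label{p1}
\langle F^o\rangle=\frac83\,A(A+1)(A+2)\left[\frac1{2\delta}-S_{\nu+2}+\frac{13-3\nu}{12}\right],
\ee
to which we must add its image under $\nu\to-\nu$.

Second, we need $\tilde F^o$. We use $\int_0^1dw\,\ln w/(1-w)=-\pi^2/6$ and $\int_0^1dw\,\ln w/(1-w^2)=-\pi^2/8$. The terms in $\ln\eta$ cancel, leaving
\be
\begin{aligned}
\tilde F^o={}&\pi^2(3X^3-X)-20X^3+4X\\
&+8v^3-12v^2+8v+\alpha(24v^2-10v^3)+\tfrac23\pi^2\left[3v^2-2v^3+2\alpha\,vqX\right].
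\end{aligned}
\ee
The first line comes from $F_1$ and the second from $F_2$. Only the pole of Eq.~(\ref{beta}) matters here, and
\be\label{p2}
-2\delta\langle\tilde F^o\rangle+(\nu\to-\nu)=\frac{4\pi^2}3\nu^2(\nu^2+1)-\frac{32}3\nu^4+\frac{80}3\nu^2 .
\ee

Third, $c_0$ contributes
\be\label{p3}
8AB\int_2^\infty dv\,(v/2)^{-2\delta}\left(v-3+\frac2v\right)=-8\nu^2\left(\frac1\delta+4\right)+O(\delta).
\ee

The pole term of Eq.~(\ref{p1}) and its image give $8\nu^2/\delta+8\nu^2+{\rm const}$, so the poles cancel. We now use $S_{\nu+2}=S_\nu+(\nu+1)^{-1}+(\nu+2)^{-1}$ and $S_\nu-S_{-\nu}=1/\nu-\pi\cot\pi\nu$. The three contributions sum to
\be
{\cal B}_o=\frac{4\pi^2}3\nu^2(\nu^2+1)-12\nu^4+4\nu^2-8\nu^2(S_\nu+S_{-\nu})+\frac83(\nu^2+2)\,\pi\nu\cot\pi\nu+{\rm const}.
\ee
At $\nu=i\kappa$ this reads ${\cal B}_o(\kappa)-{\cal B}_o(0)=\frac43\kappa{\cal F}(\kappa)$, with ${\cal F}$ given by Eq.~(\ref{F}). Equations (\ref{I}), (\ref{odd}) and (\ref{anom}) then yield Eq.~(\ref{main}).

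The function ${\cal F}$ is odd, and its limits are
\be\label{limits}
{\cal F}(\kappa)=\begin{cases}\frac13(\pi^2-15)\,\kappa+O(\kappa^3),&\kappa\to0,\\[2pt]
(\pi^2-9)\,\kappa^3-2\pi\kappa^2+12\kappa\ln\kappa+O(\kappa),&\kappa\to+\infty.\end{cases}
\ee
The mass term thus opposes the anomaly for a slow axion and reinforces it for a fast one. It passes through zero near $\kappa=3$.

\subsection{The Parity-Even Spectrum}

At large $v$ the densities in Eq.~(\ref{Fe}) add up to
\be
F^e=v^4\left[32\ln2-6+\tfrac{44}3\alpha+4\alpha^2\right]+O(v^3).
\ee
After the replacement $\alpha^n\to(A)_n/v^n$, we write $F^e=\sum_{j=0}^5a_j(A)\,v^{j-1}+O(v^{-2})$. The remainder is integrable and at most quadratic in $A$, so it contributes $O(\kappa^2)$.

By Eq.~(\ref{beta}), the sum contributes a polynomial of degree at most five in $\nu$, together with $R(A)[1/(2\delta)-S_\nu]$. Here $R(A)=\sum_ja_j(A)(-2)^j\binom Aj$ has degree five and leading coefficient
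\be
R_5=-\frac4{15}(32\ln2-6)+\frac23\cdot\frac{44}3-\frac43\cdot4=\frac{16}{45}(17-24\ln2).
\ee

Now add the image under $\nu\to-\nu$. All polynomial terms, including those from $\tilde F^e$ and $c_0$, become even and hence are $O(\kappa^4)$. The even part of $R$ is at most quadratic, because its pole must cancel that of $c_0$. The leading term is therefore $-R_5\nu^5(S_\nu-S_{-\nu})$, so that ${\cal B}_e=\pi R_5|\kappa|^5+O(\kappa^4)$. Equations (\ref{I}) and (\ref{opp}) give
\be\label{even}
\frac{\delta{\cal P}^++\delta{\cal P}^-}{2{\cal P}}\bigg|_{m^2}=\frac{m^2}{m_p^2}\left[\frac{17-24\ln2}{720}\,\kappa^4+O(|\kappa|^3)\right].
\ee

\subsection{Semiclassical Check and Comparison with Earlier Work}

The following argument is not part of the derivation. It identifies the origin of the leading terms and reproduces both coefficients.

For $\kappa\gg1$, a pair of positive helicity with momenta $\pm\bm p$ is created at $-\tau=z\equiv\kappa/(2p)$. The Landau-Zener probability is $n\simeq2\pi m^2/(\kappa H^2)$. The two particles then separate at the speed of light.

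Let $y$ be the cosine of the angle between $\bm p$ and $\bm k$. At $-\tau=u<z$ the pair has the comoving helicity-two stress $p(1-y^2)\cos[y(z-u)]$. A unit impulse of stress produces a late-time wave of amplitude $(2H^2/m_p^2)(\sin u-u\cos u)$. Integrating over $0<u<z$, one pair gives $(2H^2/m_p^2)\,p\,{\cal A}$, where
\be
{\cal A}(y,z)=\frac{2(\cos yz-\cos z)}{1-y^2}-z\sin z .
\ee

We add the pairs incoherently with the measure $n\,d^3p/(2\pi)^3$. We also include the spin factor $(1+\lambda/x)^2\simeq1+2\lambda z/\kappa$ from Eq.~(\ref{Q}). The result is
\be
\frac{\delta{\cal P}^\lambda}{\cal P}\simeq\frac{m^2}{32\pi m_p^2}\left(\kappa^4J_6+2\lambda\kappa^3J_5\right),\qquad J_r=\int_{-1}^1dy\int_0^\infty\frac{dz}{z^r}\,{\cal A}^2 .
\ee
Expanding ${\cal A}^2$ in sines and cosines and taking the finite part of each term gives
\be
J_5=\frac{\pi^2-9}6,\qquad J_6=\frac{2\pi}{45}(17-24\ln2).
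\ee
These values reproduce the leading terms of Eqs.~(\ref{limits}) and (\ref{even}). Both terms are therefore the shot noise of the produced pairs.

The parity-odd result of Ref.~\cite{APPRS2}, Eq.~(3.15) there, comes from a one-vertex loop. Divided by the vacuum spectrum, it has magnitude $m^2\xi^2/(3m_p^2)=m^2\kappa^2/(48m_p^2)$. This is exactly the magnitude of the contribution of our second term, $-2\pi\kappa^2$, in Eq.~(\ref{limits}).

The larger $\kappa^3$ term comes from the two-vertex loop. With $k$ restored, the helicity enters that loop only through $(s+s'+\lambda k)^2$. It is lost if the external momentum is set to zero.

\section{Summary and Discussion}\label{sec:disc}

We have obtained the one-loop chirality of the tensor spectrum from an axion-coupled fermion through order $m^2$, for every axion velocity. The mechanism proposed in Ref.~\cite{AS} does operate, and at large $|\kappa|$ the favored graviton helicity has the sign of the fermion helicity. Its size is different, however. A massless fermion contributes only through the anomaly, and particle production enters through $m^2{\cal F}(\kappa)$. A bare Chern-Simons coupling would shift the first contribution and leave ${\cal F}$ unchanged.

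At large $|\kappa|$ the pairs fill physical momenta up to $|\kappa|H/2$ with occupation number $n$. Their share of the total energy density is $\Omega_f\simeq|\kappa|^3m^2/(96\pi m_p^2)$. In terms of this fraction, the mass-dependent results are
\be
|\Delta\chi|\simeq(\pi^2-9)\,\Omega_f ,\qquad
\frac{\delta{\cal P}}{\cal P}\simeq\frac{2\pi}{15}(17-24\ln2)\,|\kappa|\,\Omega_f\approx0.15\,|\kappa|\,\Omega_f .
\ee
The sourced waves have a degree of polarization of about $5.7/|\kappa|$.

The handedness is thus bounded by the fermion energy fraction, while the power carries an extra factor of $|\kappa|$. This factor is the energy per particle in Hubble units, as in the general estimates of Ref.~\cite{SSZ}. The condition $\Omega_f\ll1$ therefore does not imply that the sourced spectrum is small. We do not claim a viable model in which it dominates. That would also require control of the scalar perturbations \cite{MSSZ,APPRS1} and of the cutoff of the theory.

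Our calculation assumes constant $H$ and $\kappa$, and it gives the parity-even part only at large $|\kappa|$. The coefficient of $m^2$ in the chirality is exact, but we have not bounded the terms of order $m^4$. The semiclassical picture suggests that at large $|\kappa|$ they are suppressed by the occupation number $n$.

\end{document}
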